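\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Hopf rigidity for conformally symplectic thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper deals with the analogue of the Hopf conjecture for Gaussian thermostats. These flows describe a particle that is driven by an external field while its speed is kept constant. When the field is locally a gradient, they are conformally symplectic.

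Our main theorem determines, in every dimension and on every closed manifold, the non-trapping thermostats of this kind that have no conjugate points: their orbits are the geodesics of a Riemannian cone. On tori we also determine, with no assumption on trapping, those whose orbits minimize length in the universal cover. The proof treats the potential of the field as a discount factor. Examples show that the cones need not be flat and that the main theorem fails if trapped orbits are allowed.

\subsection*{History and origins of the problem}
The model for all the results below is due to Hopf \cite{Hopf} for surfaces and to Burago and Ivanov \cite{BI} in general.

\begin{theorem*}
Every Riemannian metric without conjugate points on $\T^n$ is flat.
\end{theorem*}

Bialy \cite{Bialy} obtained a magnetic version for conformally flat tori. For Gaussian thermostats the problem was solved on $\T^2$ by Assylbekov and Dairbekov \cite{AD}: there are no conjugate points exactly when, after a conformal change, the metric is flat and the field is divergence free. Echevarr\'ia Cuesta and Marshall Reber \cite{EM} showed that this rigidity does not extend to more general thermostats on $\T^2$. These works on thermostats use Hopf's integration of a Riccati equation and are restricted to surfaces.

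In higher dimension, the closest result we know is Wojtkowski's \cite{W05}. He listed the thermostats with locally potential field on $\T^n$ and $S^1\times S^{n-1}$ under two assumptions: the conformal class is the standard one, and the associated Weyl connection has nonpositive curvature. To our knowledge, no rigidity theorem for thermostats of dimension $n\geq3$ was available for an arbitrary conformal class, or with the absence of conjugate points in place of a curvature condition.

Our starting point is an idea of Arnaud, Su and Zavidovique \cite{ASZ}. For a Tonelli Hamiltonian on $T^*\T^n$ with constant friction and no conjugate points, they prove that the global attractor is the graph of the differential of the discounted weak KAM solution. They follow the image of a vertical fibre from the far past, control it by Green's bounds, and use that the discount makes a change in the far past almost free. We carry this idea over to thermostats, where the discount depends on the position instead of the time.

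\subsection*{Setting and main results}
Let $M$ be a closed connected manifold of dimension $n\geq2$, let $g$ be a Riemannian metric and let $\theta$ be a \emph{closed} $1$-form, with dual vector field $E$. All data are smooth. The \emph{thermostat} $(g,\theta)$ is the flow on the unit tangent bundle $SM$ given by
\begin{equation}\label{Etherm}
\nabla_{\dot q}\dot q=E-\theta(\dot q)\,\dot q .
\end{equation}
See \cite{DM,WL} for its conformally symplectic structure. If $q(t)$ is an orbit, so is $q(-t)$.

Let $X$ be the universal cover of $M$ and let $f:X\to\R$ be a primitive of $\theta$. The lifted orbits are the maximal geodesics of
$$h=e^{2f}g,$$
parametrized by $g$-length \cite{W00,W02}. A \emph{change of gauge} $(g,\theta)\mapsto(e^{2\phi}g,\theta-d\phi)$, with $\phi\in C^\infty(M)$, leaves $h$ unchanged. The following notions do not depend on the gauge.

\begin{definition}
The thermostat $(g,\theta)$
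\begin{itemize}
\item has \emph{no conjugate points} if $h$ has none;
\item is \emph{minimizing} if every geodesic segment of $(X,h)$ is a shortest path;
\item is \emph{non-trapping} if no lifted orbit $q:\R\to X$ stays in a set $\{f\leq c\}$;
\item is \emph{conical} if, after a change of gauge, $\theta$ is parallel and nonzero.
\end{itemize}
\end{definition}

A conical thermostat has $(X,h)=\big((0,\infty)\times N,\ dr^2+r^2k\big)$ for a complete simply connected manifold $(N,k)$, which we call its \emph{link}. Its equations can be integrated in terms of the geodesics of $N$, and its attractor is the graph of the parallel field (Section \ref{Scones}).

\begin{theorem}\label{Tmain}
A non-trapping thermostat has no conjugate points if and only if it is conical and its link has conjugate radius at least $\pi$.
\end{theorem}

Nothing is assumed on the topology of $M$, on the conformal class or on the curvature. Conical thermostats are non-trapping, so a thermostat without conjugate points is either conical or has a trapped orbit, and never both.

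For a geodesic flow, having no conjugate points is the same as being minimizing. With this second form of the hypothesis, trapping can be ruled out on tori. The next theorem applies to every fundamental group of subexponential growth.

\begin{theorem}\label{Tmin}
Assume that $\theta$ is not exact and that $\pi_1(M)$ contains no free semigroup on two generators. Then the thermostat is minimizing if and only if it is conical and its link has injectivity radius at least $\pi$.
\end{theorem}

When $\theta$ is exact, $h$ descends to $M$. Combining Theorem \ref{Tmin} with the theorem of Burago and Ivanov, we get the following classification.

\begin{cor}\label{Ctori}
A thermostat on $\T^n$ is minimizing if and only if either $\theta$ is exact and $h$ is flat, or it is conical and its link has injectivity radius at least $\pi$.
\end{cor}

The non-trapping condition is open, and it holds for strong fields without zeros. This gives two further rigidity statements.

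\begin{cor}\label{Cstrong}
\begin{enumerate}
\item A thermostat without conjugate points that is close enough to a conical one in the $C^1$ topology is conical.
\item Assume that $\theta$ does not vanish and let $c>\max_M\|\nabla\theta\|/|\theta|^2$. Then $(g,c\theta)$ is conical or has conjugate points.
\end{enumerate}
\end{cor}

Section \ref{Strapped} gives trapping thermostats without conjugate points, all on manifolds whose fundamental group has exponential growth. We do not know the answer to the following question. By \cite{AD} it is negative for $n=2$.

\begin{question}
For $n\geq3$, can a thermostat on $\T^n$ with $\theta$ closed and not exact have a trapped orbit and no conjugate points?
\end{question}

\subsection*{Notations}
\begin{itemize}
\item On $X$, lengths, angles, geodesics and the unit tangent bundle $SX$ refer to $h$. The distance is $d$ and the projection is $\mathrm{pr}:SX\to X$.
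\item $\Gamma$ is the deck group. Each $a\in\Gamma$ satisfies $a^*h=\rho(a)^2h$, where $\rho(a)=e^{f\circ a-f}$ is a constant. It acts on $SX$ by $av=\rho(a)^{-1}Da(v)$. The homomorphism $\rho$ is trivial exactly when $\theta$ is exact.
\item For $v\in SX$, $\gamma_v$ is the maximal geodesic with $\dot\gamma_v(0)=v$, and $\ell(v)\in(0,+\infty]$ is its forward lifetime. The function $\ell$ is lower semicontinuous. We set $I=\{v\in SX:\ \ell(v)<+\infty\}$.
\end{itemize}

\subsection*{The discounted problem}
Suppose that $\theta$ is not exact. The $h$-length of a curve is the discounted action $\int e^{f(q)}|\dot q|_g\,dt$, and the distance to the metric boundary of $X$ is
$$\delta(x)=\min_{v\in S_xX}\ell(v).$$
The function $u=e^{-f}\delta$ descends to $M$ and satisfies $|du+u\theta|_g=1$ almost everywhere. It plays the role of the discounted weak KAM solution of \cite{ASZ}. The function $\delta$ and bounds on lifetimes were used in conformal geometry by Fried \cite{Fried} and by Belgun and Moroianu \cite{BM}.

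No theorem of \cite{ASZ} applies directly. There, the absence of conjugate points makes all extremals minimizing in the universal cover. Here geodesics can fall into the boundary, and two points may be joined by no geodesic or by several. We replace that step by an extremal argument. The last step, which yields the rigidity of the metric, has no counterpart in \cite{ASZ}.

\subsection*{Structure of the article}
Section \ref{Strap} contains the basic facts on $\delta$ and on trapping. Section \ref{Scones} describes conical thermostats. Theorem \ref{Tmain} is proved in Section \ref{Smain}, and Theorem \ref{Tmin} and Corollary \ref{Cstrong} in Section \ref{Smin}. Section \ref{Strapped} gives examples with trapped orbits.

\section{The boundary and the trapping condition}\label{Strap}

\begin{prop}\label{Pdelta}
Assume that $\theta$ is not exact.
\begin{enumerate}
\item The function $\delta$ is finite, positive and $1$-Lipschitz, and $\delta\circ a=\rho(a)\delta$ for $a\in\Gamma$.
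\item The ratio $\delta/e^f$ lies between two positive constants. There is $\Lambda\geq0$ such that the sectional curvatures of $h$ at $x$ are at most $\Lambda\delta(x)^{-2}$ in absolute value.
\item If $v\in S_xX$ and $\ell(v)=\delta(x)$, then $\delta(\gamma_v(t))=\delta(x)-t$ for $0\leq t<\delta(x)$.
\end{enumerate}
\end{prop}

We call a geodesic as in (3) a \emph{minimal ray} from $x$. There is one from every point.

\begin{proof}[Proof of Proposition \ref{Pdelta}]
By the argument of Hopf and Rinow, $\delta(x)$ is the supremum of the radii of the compact closed balls centered at $x$. So either $X$ is complete, or $\delta$ is finite and $1$-Lipschitz. If $X$ were complete, an element of $\Gamma$ with $\rho(a)<1$ would have a fixed point, which is impossible. The rest of (1) is clear.

The quantities in (2), once the curvature is multiplied by $\delta^2$, are continuous and $\Gamma$-invariant, and $M$ is compact. In (3), the inequality $\leq$ follows from the definition of $\delta$, and the inequality $\geq$ from (1).
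\end{proof}

When $\theta$ is not exact, we set
\begin{equation}\label{Ekappa}
\kappa=\sup\frac{L}{\delta(x)+\delta(y)},
\end{equation}
the supremum being over all geodesic segments of $X$, with length $L$ and endpoints $x,y$. Minimal rays show that $\kappa\geq1$. If $\kappa$ is finite, letting $y$ run to the end of a geodesic gives
\begin{equation}\label{Elife}
\ell(v)\leq\kappa\,\delta(\mathrm{pr}\,v)\qquad\text{for all }v\in I .
\end{equation}

\begin{prop}\label{Ptrap}
If the thermostat is non-trapping, then $\theta$ is not exact and $\kappa<+\infty$. The non-trapping condition is open in the $C^1$ topology on pairs $(g,\theta)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Ptrap}]
If $\theta$ is exact then $f$ is bounded, and every orbit is trapped.

For $v\in SM$, let $W_v(t)=\int_0^t\theta(\dot q)$ be the work along the orbit of $v$. The open sets $\{v: W_v(t)>1\}$, $t\in\R$, cover $SM$. By compactness there is $T>0$ such that
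\begin{equation}\label{Ework}
\max_{|t|\leq T}W_v(t)>1\qquad\text{for all }v\in SM.
\end{equation}
Conversely, iterating \eqref{Ework} shows that it implies the non-trapping condition. Since \eqref{Ework} is an open condition, the last assertion follows.

Consider a lifted orbit $q$ and an interval $[0,S]$. Put $F=f\circ q$ and $A=\max|\theta|_g$. Starting from $t_0\in[0,S]$, use \eqref{Ework} to choose times $t_j$ with $|t_{j+1}-t_j|\leq T$ and $F(t_{j+1})\geq F(t_j)+1$. As $F$ is bounded on $[0,S]$, there is a first $j$ with $t_j\notin[0,S]$. Then $jT\geq\min(t_0,S-t_0)$, and $t_j$ is within $T$ of $0$ or of $S$. Hence
$$F(t_0)\leq\max\big(F(0),F(S)\big)+AT-\tfrac1T\min(t_0,S-t_0).$$
The $h$-length of $q|_{[0,S]}$ is $\int_0^Se^F\leq2Te^{AT}\max\big(e^{F(0)},e^{F(S)}\big)$. We conclude with Proposition \ref{Pdelta}(2).
\end{proof}

\begin{prop}\label{Pcrit}
Assume that $(\nabla_v\theta)(v)+|\theta|_g^2>0$ for every $v\in SM$ with $\theta(v)=0$. Then the thermostat is non-trapping.
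\end{prop}

\begin{proof}[Proof of Proposition \ref{Pcrit}]
By \eqref{Etherm}, the function $p=\theta(\dot q)$ satisfies
\begin{equation}\label{Ep}
\dot p=(\nabla_{\dot q}\theta)(\dot q)+|\theta|_g^2-p^2 .
\end{equation}
By compactness there is $\varepsilon>0$ such that $\dot p\geq\varepsilon$ whenever $|p|\leq\varepsilon$. Reversing time if necessary, we may assume that $p(0)\geq0$. Then $p(t)\geq\varepsilon$ for $t\geq1$, so $f(q(t))\to+\infty$.
\end{proof}

\section{Conical thermostats}\label{Scones}

Suppose that $\theta$ is parallel and nonzero. After multiplying $g$ by a constant we have $|\theta|_g=1$. Then $(X,g)$ is a Riemannian product $\R\times N$ with first coordinate $f$, and $h=dr^2+r^2k$ with $r=e^f$. Equation \eqref{Ep} becomes $\dot p=1-p^2$. So the graph of $E$ attracts every orbit outside the graph of $-E$.

\begin{prop}\label{Pcone}
A conical thermostat is non-trapping. It has no conjugate points if and only if its link has conjugate radius at least $\pi$. It is minimizing if and only if its link has injectivity radius at least $\pi$.
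\end{prop}

\begin{proof}[Proof of Proposition \ref{Pcone}]
The first assertion follows from Proposition \ref{Pcrit}.

The planes containing $\partial_r$ have zero curvature, so radial geodesics have no conjugate points. Any other maximal geodesic has the form
$$\varphi\in(-\tfrac\pi2,\tfrac\pi2)\longmapsto\big(r_0/\cos\varphi,\ c(\varphi)\big),$$
where $c$ is a unit speed geodesic of $N$. It lies in the cone over $c$, which is a flat totally geodesic immersed surface. A normal Jacobi field splits into a part tangent to this surface and a part orthogonal to it. The first is affine in the arc length. The second is obtained by varying $c$, and is a normal Jacobi field of $N$ along $c$. So $h$ has conjugate points exactly when $N$ has two conjugate points at distance less than $\pi$ along a geodesic.

The last assertion follows from the formula for the distance in a cone \cite[Section 3.6]{BBI}:
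$$d\big((r,\xi),(r',\xi')\big)^2=r^2+r'^2-2rr'\cos\min\big(d_N(\xi,\xi'),\pi\big).\qedhere$$
\end{proof}

\begin{example}
Let $k_0$ be any metric on $\T^{n-1}$. On $\T^n=\T\times\T^{n-1}$ take $g=dt^2+k_0$ and $\theta=c\,dt$. The link is $(\R^{n-1},c^2k_0)$, so the thermostat is minimizing for all large $c$. Thus for $n\geq3$ the absence of conjugate points does not force $g$ to be conformally flat.
\end{example}

\section{Proof of Theorem \ref{Tmain}}\label{Smain}

In view of Propositions \ref{Ptrap} and \ref{Pcone}, we must show that a thermostat without conjugate points and with $\kappa<+\infty$ is conical. Throughout this section $\theta$ is not exact. There are three steps.
\begin{itemize}
\item A discounted form of Green's bound shows that a geodesic from a point $z$ near the boundary turns by $O(\varepsilon/\sqrt{\delta(z)})$ at $z$ when its other end moves by $\varepsilon$ (Proposition \ref{PGreen}).
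\item The other end can therefore be moved by a distance of order $\sqrt{\delta(z)}$, whereas everything beyond $z$ contributes only $O(\delta(z))$ to the length. Applied to a geodesic that is extremal for \eqref{Ekappa}, this gives $\kappa=1$ (Proposition \ref{Pkappa}).
\item When $\kappa=1$, a one-dimensional variational inequality holds along almost every geodesic. Its average is an equality, and this forces $h$ to be a cone (Proposition \ref{Prigid}).
\end{itemize}

\subsection{A discounted Green bound}
The next estimate is in the spirit of Green \cite{Green} and of the bounds on images of verticals in \cite{ASZ}.

\begin{prop}\label{PGreen}
Assume that there are no conjugate points. Let $\gamma:[0,T]\to X$ be a unit speed geodesic from $z$ to $y$ with $T\geq\frac12\max(\delta(z),\delta(y))$. Every normal Jacobi field $J$ along $\gamma$ with $J(0)=0$ satisfies
$$|J'(0)|\leq\frac{C_0\,|J(T)|}{\sqrt{\delta(z)\delta(y)}},\qquad\text{where }C_0=4(1+\Lambda).$$
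\end{prop}

\begin{proof}[Proof of Proposition \ref{PGreen}]
The geodesic extends to $[a,b]=[-\frac12\delta(z),\,T+\frac12\delta(y)]$. Let $Q$ be its index form on the piecewise smooth normal fields that vanish at $a$ and $b$. It is positive definite because there are no conjugate points.

Put $\zeta=J'(0)$. Let $U$ and $V$ be the continuous normal fields that are Jacobi fields on each of $[a,0]$, $[0,T]$ and $[T,b]$, vanish at $a$ and $b$, and satisfy
$$U(0)=\zeta,\quad U(T)=0,\qquad V(0)=0,\quad V(T)=J(T).$$
Then $U=0$ on $[T,b]$, $V=0$ on $[a,0]$ and $V=J$ on $[0,T]$. Integration by parts gives $Q(U,V)=-|\zeta|^2$.

Let $U_0$ be the parallel extension of $\zeta$ multiplied by $\max(0,1-2|t|/\delta(z))$. It agrees with $U$ at $a$, $0$, $T$ and $b$. Hence $Q(U,U_0-U)=0$, and $Q(U,U)\leq Q(U_0,U_0)$. The support of $U_0$ has length $\delta(z)$, and on it $\delta\geq\frac12\delta(z)$. By Proposition \ref{Pdelta}(2),
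$$Q(U,U)\leq\frac{4}{\delta(z)}|\zeta|^2+\frac{4\Lambda}{\delta(z)}|\zeta|^2=\frac{C_0|\zeta|^2}{\delta(z)} .$$
In the same way $Q(V,V)\leq C_0|J(T)|^2/\delta(y)$. The result follows from $Q(U,V)^2\leq Q(U,U)\,Q(V,V)$.
\end{proof}

\subsection{The value of $\kappa$}

\begin{prop}\label{Pkappa}
If there are no conjugate points and $\kappa<+\infty$, then $\kappa=1$.
\end{prop}

We argue by contradiction, and assume in the two lemmas and in the proof below that there are no conjugate points and that $1<\kappa<+\infty$.

\begin{lemma}\label{Langle}
There is $\beta>0$ such that the angle between a vector of $I$ and a vector of $-I$ at the same point is always larger than $\beta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Langle}]
By \eqref{Elife}, $I=\{\ell\leq\kappa\,\delta\circ\mathrm{pr}\}$, which is closed since $\ell$ is lower semicontinuous. If $v\in I\cap(-I)$, then $\delta$ tends to $0$ at both ends of $\gamma_v$, which contradicts $\kappa<+\infty$. So $I$ and $-I$ are disjoint, closed and $\Gamma$-invariant, and $SX/\Gamma$ is compact.
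\end{proof}

\begin{lemma}\label{Lext}
There is $v\in SX$ with $\ell(v)=\kappa\,\delta(\mathrm{pr}\,v)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lext}]
We first show that no segment realizes the supremum \eqref{Ekappa}. Suppose that a segment from $x$ to $y$ has length $L=\kappa(\delta(x)+\delta(y))$, and let $\alpha$ be a minimal ray from $y$. Since $\exp_x$ is a local diffeomorphism, for small $\varepsilon>0$ there is a nearby segment from $x$ to $\alpha(\varepsilon)$. By the Gauss lemma its length is at least $L-\varepsilon$. Thus $L-\varepsilon\leq\kappa(\delta(x)+\delta(y)-\varepsilon)$, which contradicts $\kappa>1$.

Now take segments $\gamma_j:[0,L_j]\to X$ whose ratios tend to $\kappa$, oriented so that $\delta(\gamma_j(0))\geq\delta(\gamma_j(L_j))$. Applying elements of $\Gamma$ and extracting a subsequence, we may assume that
$$\dot\gamma_j(0)\to v\in S_xX,\qquad\delta(\gamma_j(L_j))\to e\in[0,\delta(x)],\qquad L_j\to L=\kappa(\delta(x)+e).$$
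If $\ell(v)>L$, then $\gamma_v|_{[0,L]}$ realizes the supremum. So $\ell(v)\leq L$.

For $t<\ell(v)$ and large $j$, the segment $\gamma_j|_{[t,L_j]}$ gives $L_j-t\leq\kappa\big(\delta(\gamma_j(t))+\delta(\gamma_j(L_j))\big)$. Letting $j\to\infty$ and then $t\to\ell(v)$, we get $L-\ell(v)\leq\kappa e$, that is, $\ell(v)\geq\kappa\delta(x)$. The opposite inequality is \eqref{Elife}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkappa}]
Let $v$ be given by Lemma \ref{Lext} and let $y=\mathrm{pr}\,v$. Multiplying $h$ by a constant does not change $\kappa$, $\beta$ or $\Lambda$, so we may assume that $\delta(y)=1$ and $\ell(v)=\kappa$. For small $\tau>0$, set
$$z=\gamma_v(\kappa-\tau),\qquad w_0=-\dot\gamma_v(\kappa-\tau),\qquad\varepsilon=\frac{\beta}{C_0}\sqrt{\frac{\tau}{2\kappa}} .$$
We take $\tau$ so small that $\tau,\varepsilon\leq\frac14$. As $\ell(-w_0)=\tau$, we have $w_0\in-I$ and, by \eqref{Elife},
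$$\tau/\kappa\leq\delta(z)\leq\tau .$$
Let $B\subset S_zX$ be the closed cap of angular radius $\beta$ around $w_0$. By Lemma \ref{Langle}, all geodesics with initial vector in $B$ are defined for all positive times.

Let $\alpha$ be a minimal ray from $y$. We lift $\alpha|_{[0,\varepsilon]}$ by the local diffeomorphism $\exp_z$. On the maximal interval where the lift exists, write
$$\alpha(t)=\exp_z\big(T(t)w(t)\big),\qquad|w(t)|=1,\quad T(0)=\kappa-\tau,\quad w(0)=w_0 .$$
By the Gauss lemma $|T'|\leq1$, so $\frac12\leq T(t)\leq\kappa+1$. Let $J$ be the Jacobi field along $\gamma_{w(t)}$ with $J(0)=0$ and $J'(0)=w'(t)$. Its value at $T(t)$ is the normal component of $\dot\alpha(t)$, which has norm at most $1$. Since $\frac12\leq\delta(\alpha(t))\leq1$, Proposition \ref{PGreen} gives
$$|w'(t)|\leq C_0\sqrt{2\kappa/\tau}=\beta/\varepsilon .$$
So $w(t)$ stays in $B$. The lift is therefore Lipschitz and stays in a compact subset of the domain of $\exp_z$. It follows that it exists on all of $[0,\varepsilon]$.

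We have obtained a segment from $z$ to $\alpha(\varepsilon)$ of length $T(\varepsilon)\geq\kappa-\tau-\varepsilon$. By \eqref{Ekappa},
$$\kappa-\tau-\varepsilon\leq\kappa(\tau+1-\varepsilon),\qquad\text{that is,}\qquad(\kappa-1)\,\varepsilon\leq(\kappa+1)\,\tau .$$
Since $\varepsilon$ is a fixed positive multiple of $\sqrt\tau$, this is false for small $\tau$.
\end{proof}

The next statement is the analogue for thermostats of the graph property in \cite{ASZ}. We denote by $m$ the Liouville measure of $h$ on $SX$.

\begin{cor}\label{Cgraph}
If $\kappa=1$, then every incomplete geodesic is a minimal ray. Above each point where $\delta$ is differentiable, $I$ consists of the single vector $-\nabla\delta$. In particular $m(I)=m(-I)=0$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{Cgraph}]
The first assertion is \eqref{Elife}. So $d\delta(v)=-1$ for $v\in I$ above a point of differentiability, while $|d\delta|\leq1$. The last assertion follows from Rademacher's theorem.
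\end{proof}

\subsection{A one-dimensional inequality}
On a cone, the distance to the vertex along a geodesic has the form $\sqrt{s^2+r_0^2}$. We use a Lagrangian for which these hyperbolas form a field of extremals in the sense of Weierstrass, and whose mean over the directions at each point is zero. For $|p|<1$, let
$$\Psi(p)=\int_0^p(1-t^2)^{-n/2}\,dt,\qquad\Phi(p)=(n-1)\,p\,\Psi(p)-(1-p^2)^{1-n/2}.$$
Differentiating, we find
\begin{equation}\label{EPhi}
\Phi'=(n-1)\Psi+p\Psi',\qquad p\Phi'-\Phi=\Psi',\qquad\Phi''=n(1-p^2)^{-1-n/2}\geq n .
\end{equation}
So $\Phi$ is even and convex, and its minimum is $\Phi(0)=-1$. We set $\Phi(\pm1)=+\infty$. For $0\leq t\leq|p|$ we have $(1-t^2)^{-n/2}\leq(1-|p|)^{3/4-n/2}(1-t)^{-3/4}$. Hence
\begin{equation}\label{EPsi}
|\Psi(p)|\leq4\,(1-|p|)^{3/4-n/2}.
\end{equation}

\begin{lemma}\label{Lmean}
If $\xi\in\R^n$ and $|\xi|\leq1$, then $\int_{S^{n-1}}\Phi(\langle\xi,v\rangle)\,dv\leq0$.
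\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lmean}]
As $\Phi$ is even and increasing on $[0,1]$, we may assume that $|\xi|=1$. The integral is then a positive multiple of $\int_{-1}^1\Phi(p)(1-p^2)^{(n-3)/2}dp$. The integrand is the derivative of $-(1-p^2)^{(n-1)/2}\Psi(p)$, and this function tends to $0$ at $\pm1$ by \eqref{EPsi}.
\end{proof}

\begin{lemma}\label{Lcalib}
Let $r:\R\to(0,\infty)$ be a $1$-Lipschitz function with $r(s)\geq|s|$ for all $s$. Then
$$\int_\R\frac{1+\Phi(r')}{r^n}\,ds\ \geq\ \int_\R\frac{ds}{r^n}+\frac n2\int_\R\frac{(r'-s/r)^2}{r^n}\,ds .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lcalib}]
On $\{|s|<R\}$ consider $S(s,R)=-R^{1-n}\Psi(\sigma)$, where $\sigma=s/R$. By \eqref{EPhi},
$$\partial_sS=R^{-n}\big(\Phi(\sigma)-\sigma\Phi'(\sigma)\big),\qquad\partial_RS=R^{-n}\Phi'(\sigma).$$
Fix $\eta>0$ and take $R(s)=r(s)+\eta$. Since $\Phi''\geq n$, we have for almost every $s$
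$$\frac{d}{ds}S(s,R(s))=\frac{\Phi(\sigma)+\Phi'(\sigma)(r'-\sigma)}{R^n}\leq\frac{\Phi(r')-\frac n2(r'-\sigma)^2}{R^n}.$$
Moreover $1-|\sigma|\geq\eta/R$. So $S(s,R(s))$ is locally Lipschitz, and \eqref{EPsi} gives
$$|S(s,R(s))|\leq4\,\eta^{3/4-n/2}R(s)^{1/4-n/2}\longrightarrow0\qquad\text{as }|s|\to\infty .$$
Integrating, and using $1+\Phi\geq0$ and $R\geq r$, we obtain
$$\int_\R\frac{1+\Phi(r')}{r^n}\,ds\geq\int_\R\frac{1+\Phi(r')}{R^n}\,ds\geq\int_\R\frac{1+\frac n2(r'-s/R)^2}{R^n}\,ds .$$
We let $\eta\to0$ and apply Fatou's lemma.
\end{proof}

\subsection{Rigidity}
We now average Lemma \ref{Lcalib} over all geodesics. Deducing rigidity from the equality case of such an average is the scheme of \cite{Hopf,BI}; see also the splitting theorem of Croke and Kleiner \cite{CK}. Here the weight $\delta^{-n}$ compensates for the fact that $\Gamma$ does not preserve the Liouville measure.

Assume that $\kappa=1$, and let $\mathcal C=SX\setminus(I\cup-I)$. This set has full measure by Corollary \ref{Cgraph}. On $\mathcal C$ the geodesic flow $(\varphi_t)$ of $h$ is complete and preserves $m$. An element $a\in\Gamma$ multiplies $m$ by $\rho(a)^n$, and $\varphi_{\rho(a)t}(av)=a\varphi_t(v)$. We say that a function $F$ on $\mathcal C$ has \emph{degree} $j$ if $F(av)=\rho(a)^jF(v)$. Let $D$ be the part of $\mathcal C$ above a relatively compact Borel fundamental domain of $\Gamma$ in $X$.

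\begin{lemma}\label{Lswap}
Let $F,\chi:\mathcal C\to[0,+\infty]$ be Borel functions of degrees $-n$ and $-1$. Then
$$\int_DF(v)\int_\R\chi(\varphi_tv)\,dt\,dm(v)=\int_D\chi(v)\int_\R F(\varphi_tv)\,dt\,dm(v).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lswap}]
Let $\Gamma$ act on $\mathcal C\times\R$ by $a(v,t)=(av,\rho(a)t)$. The measure $F(v)\chi(\varphi_tv)\,dm\,dt$ is invariant. It therefore gives the same mass to the two fundamental domains $D\times\R$ and $\{(v,t):\varphi_tv\in D\}$. The first mass is the left-hand side. The second is the right-hand side, because $(v,t)\mapsto(\varphi_tv,-t)$ preserves $dm\,dt$.
\end{proof}

\begin{prop}\label{Prigid}
If $\kappa=1$, then the thermostat is conical.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Prigid}]
We also write $\delta$ for $\delta\circ\mathrm{pr}$. For $v\in\mathcal C$, the functions $t\mapsto\delta(\gamma_v(\pm t))-t$ are nonincreasing, and for $t\geq0$ their sum is nonnegative because $\kappa=1$. So they have finite limits $b_\pm(v)$ as $t\to+\infty$, with $b_++b_-\geq0$ and $b_\pm\leq\delta$. The Borel function $s=\frac12(b_+-b_-)$ has degree $1$ and satisfies
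\begin{equation}\label{Es}
|s(v)|\leq\delta(v),\qquad s(\varphi_tv)=s(v)+t .
\end{equation}
Let
$$p(v)=\limsup_{t\to0}\frac{\delta(\varphi_tv)-\delta(v)}{t}\in[-1,1].$$
This is a Borel function of degree $0$, equal to $d\delta(v)$ wherever $\delta$ is differentiable. Consider the three nonnegative functions of degree $-n$
$$F_0=\delta^{-n},\qquad F_1=\delta^{-n}\big(1+\Phi(p)\big),\qquad F_2=\delta^{-n}(p-s/\delta)^2 .$$
By \eqref{Es}, Lemma \ref{Lcalib} applies to $r(t)=\delta(\varphi_{t-s(v)}v)$. It gives, for every $v\in\mathcal C$,
$$\int_\R F_1(\varphi_tv)\,dt\geq\int_\R F_0(\varphi_tv)\,dt+\frac n2\int_\R F_2(\varphi_tv)\,dt .$$

By \eqref{Es} again, $\int_\R\delta(\varphi_tv)^{-2}dt$ is finite. The function
$$\chi(v)=\delta(v)^{-2}\Big/\int_\R\delta(\varphi_tv)^{-2}\,dt$$
has degree $-1$, and its integral along every orbit is $1$. We multiply the previous inequality by $\chi(v)$, integrate over $D$ and apply Lemma \ref{Lswap}. This yields
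$$\int_DF_1\,dm\geq\int_DF_0\,dm+\frac n2\int_DF_2\,dm .$$
On the other hand, Lemma \ref{Lmean} applied in almost every fibre gives $\int_DF_1\,dm\leq\int_DF_0\,dm<+\infty$. Hence $F_2=0$ almost everywhere.

Put $G=\frac12\delta^2$. By Fubini's theorem, for almost every $v$ we have $\frac{d}{dt}G(\gamma_v(t))=s(v)+t$ for almost every $t$. By continuity it follows that
\begin{equation}\label{Esecond}
G(\exp_xw)+G(\exp_x(-w))=2G(x)+|w|^2
\end{equation}
for all $x\in X$ and all $w\in T_xX$ with $|w|<\delta(x)$. Integrate \eqref{Esecond} against a smooth radial probability density with small support. Locally and up to a constant, this expresses $G(x)$ as the integral of $G$ against a kernel that is smooth in $x$. So $G$ is smooth, and \eqref{Esecond} gives $\Hess_hG=h$. The function $|\nabla G|^2-2G$ then has zero differential. It is multiplied by $\rho(a)^2$ under $a\in\Gamma$, so it vanishes. Thus $|\nabla\delta|=1$.

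Finally, let $g_0=\delta^{-2}h$ and $f_0=\log\delta$. The function $\phi=f-f_0$ is smooth and $\Gamma$-invariant, and $(g_0,df_0)=(e^{2\phi}g,\theta-d\phi)$ is obtained by a change of gauge. We have $|df_0|_{g_0}=1$ and $h=e^{2f_0}g_0$. The formula for a conformal change gives
$$h=\Hess_h\big(\tfrac12e^{2f_0}\big)=e^{2f_0}\big(\Hess_{g_0}f_0+|df_0|_{g_0}^2\,g_0\big)=e^{2f_0}\Hess_{g_0}f_0+h .$$
So $df_0$ is parallel for $g_0$.
\end{proof}

Theorem \ref{Tmain} follows from Propositions \ref{Ptrap}, \ref{Pkappa}, \ref{Prigid} and \ref{Pcone}.

\begin{rk}
The proof shows that, for a thermostat without conjugate points and with $\theta$ not exact, $\kappa$ is either $1$ or $+\infty$. Proposition \ref{Prigid} itself makes no assumption on conjugate points.
\end{rk}

\section{Proofs of Theorem \ref{Tmin} and Corollary \ref{Cstrong}}\label{Smin}

Belgun and Moroianu \cite{BM} proved that the metric completion of the cover of $M$ associated with $\ker\rho$ adds exactly one point. On the universal cover this requires an assumption on the group.

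\begin{prop}\label{Ppoint}
Assume that $\theta$ is not exact and that $\Gamma$ contains no free semigroup on two generators. Then $d(x,y)\leq\delta(x)+\delta(y)$ for all $x,y\in X$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Ppoint}]
The group $\Gamma$ acts by similarities on the metric completion $\overline X$. Each $a\in\Gamma$ with $\rho(a)<1$ is a contraction and has a unique fixed point $\omega_a\in\overline X$.

Suppose that $\omega_a\neq\omega_b$ for two contractions $a$ and $b$. Let $B$ be the closed ball with center $\omega_a$ and radius $2d(\omega_a,\omega_b)$. For large $j$, the sets $a^j(B)$ and $b^j(B)$ are disjoint and contained in $B$. Then $a^j$ and $b^j$ generate a free semigroup, contrary to the assumption.

So all contractions in $\Gamma$ have the same fixed point $\omega$. A conjugate of a contraction is a contraction, so $\Gamma$ fixes $\omega$. The function $d(\cdot,\omega)/\delta$ is then continuous and $\Gamma$-invariant on $X$, hence bounded. Since $\delta$ tends to $0$ along a minimal ray, every minimal ray converges to $\omega$. Thus $d(x,\omega)\leq\delta(x)$ for all $x$, and the triangle inequality concludes the proof.
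\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmin}]
If the thermostat is minimizing, Proposition \ref{Ppoint} gives $\kappa=1$. By Proposition \ref{Prigid} the thermostat is conical. The condition on the link and the converse follow from Proposition \ref{Pcone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cstrong}]
In case (1), the thermostat is non-trapping by Propositions \ref{Pcone} and \ref{Ptrap}. In case (2), we have $c(\nabla_v\theta)(v)+c^2|\theta|_g^2>0$ for every $v\in SM$, so $(g,c\theta)$ is non-trapping by Proposition \ref{Pcrit}. In both cases Theorem \ref{Tmain} applies.
\end{proof}

\section{Thermostats without conjugate points that are not conical}\label{Strapped}

These two known examples show that the non-trapping assumption cannot be removed from Theorem \ref{Tmain}.

\begin{example}[see \cite{W02}]
Let $g$ be a metric of curvature $-1$ on a closed orientable surface and let $\theta$ be a nonzero harmonic form. Then $f$ is harmonic and $h$ has curvature $-e^{-2f}$, so there are no conjugate points. The thermostat is not conical, because every $1$-form on this surface has a zero. By Theorem \ref{Tmain} it has a trapped orbit.
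\end{example}

\begin{example}[Matveev and Nikolayevsky \cite{MN}]
Let $A\in SL(2,\Z)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$, and let $(x,y)$ be linear coordinates on $\R^2$ in which $A$ is diagonal. On $X=\R^2\times(0,\infty)$ consider
$$h=dx^2+z^4dy^2+dz^2 .$$
The translations by $\Z^2$ and the map $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,\lambda z)$ generate a solvable cocompact group of homotheties. So $g=z^{-2}h$ and $\theta=dz/z$ define a thermostat on a closed $3$-manifold, and its field has no zeros. The metric $h$ is the product of a line and a surface of curvature $-2/z^2$, so it has no conjugate points. The lines parallel to the $x$-axis are trapped orbits. By Proposition \ref{Pcone}, this thermostat is not conical.
\end{example}

\end{document}
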